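\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Unramified modular covers and images of Galois]{Unramified covers of modular curves and the groups that occur as images of Galois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an open subgroup of $\GL_2(\Zhat)$ or $\GL_2(\Z_\ell)$ whose modular curve has infinitely many rational points. We determine exactly when $H$ is the image of Galois of an elliptic curve over $\Q$. We also answer a question of Rouse and Zureick-Brown: there is no infinite unramified tower of modular curves, and the longest tower of level $2^n$ has length $n+O(1)$.
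\end{abstract}

\maketitle

\section{Introduction}

By Serre's theorem \cite{Se72}, the image of Galois of a non-CM elliptic curve over $\Q$ is open in $\GL_2(\Zhat)$. Mazur's Program B \cite{Ma77} asks for the elliptic curves whose image lies in a given open subgroup $H$, that is, for the rational points of the modular curve $X_H$. Rouse and Zureick-Brown \cite{RZB} solved the $2$-adic case. For other primes see \cite{SZ,RSZB}, and most recently \cite{Ng,AZB,Ja}.

A classification of images needs more than this, since a point of $X_H$ gives only an image \emph{contained} in $H$. Rouse and Zureick-Brown found seven $2$-adic groups that never occur, although their modular curves are elliptic curves of positive rank. In each case all rational points lift to unramified double covers that are again modular. They turned this into a method of descent, and asked whether there are infinite unramified towers of modular curves in which every twist needed for the descent is modular \cite[Question 6.4]{RZB}.

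We find all obstructions of this kind, at every level and for the adelic image, and we answer their question.

\subsection*{Main theorem}

Throughout, $\Sigma$ is either a nonempty finite set of primes or the set of all primes, and $\Z_\Sigma=\prod_{p\in\Sigma}\Z_p$. A subgroup $H\subseteq\GL_2(\Z_\Sigma)$ is \textsf{admissible} if it is open and $\det H=\Z_\Sigma^\times$. It \textsf{occurs} for $E/\Q$ if it is conjugate to the image of $\rho_E\colon G_\Q\to\GL_2(\Z_\Sigma)$. We write $[H,H]$ for the closed commutator subgroup, and put
\[
\Gamma_H=\pm H\cap\SL_2(\Z_\Sigma),\qquad
\Gamma_H^\flat=\overline{\langle\,\gamma\in\Gamma_H\cap\SL_2(\Z):|\operatorname{tr}\gamma|\le2\,\rangle}.
\]

\begin{theorem}\label{T:main}
Let $H$ be admissible with $X_H(\Q)$ infinite. The following are equivalent.
\begin{enumerate}
\item $H$ occurs for some elliptic curve over $\Q$.
\item $H$ occurs for elliptic curves over $\Q$ with infinitely many $j$-invariants.
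\item Both of the following hold.
\begin{itemize}
\item[(A)] If $\Sigma$ is finite, then $\Gamma_H=\Gamma_H^\flat\cdot[H,H]$. If $\Sigma$ is the set of all primes, then $H\cap\SL_2(\Zhat)=[H,H]$.
\item[(B)] There is no admissible $K$ with $\Gamma_H^\flat\subseteq K\subsetneq\pm H$ for which $X_K(\Q)\to X_H(\Q)$ is surjective.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A) is group theory. Condition (B) is automatic in genus zero. In genus one, given (A), it concerns finitely many isogenies (Lemma \ref{L:maximal}), so it can be checked from generators of $X_H(\Q)$. It does not follow from (A); see Example \ref{E:15}.
\end{remark}

\begin{corollary}\label{C:2adic}
Let $H\subseteq\GL_2(\Z_2)$ be admissible, with $X_H$ an elliptic curve of positive rank. If $X_H$ has an unramified double cover $X_K$ with $K\subset\pm H$ admissible, then $H$ never occurs. Otherwise $H$ occurs for an elliptic curve with $j$-invariant $j(P)$, for all but finitely many $P\in X_H(\Q)$.
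\end{corollary}

In rank one we can control all primes at once at almost every point. Densities are taken with respect to the canonical height.

\begin{theorem}\label{T:density}
Let $H\subseteq\GL_2(\Zhat)$ be admissible of level $N$, with $X_H$ an elliptic curve of rank one.
\begin{enumerate}
\item For $P$ in a density one subset of $X_H(\Q)$, the elliptic curves over $\Q$ with $j$-invariant $j(P)$ have surjective mod $p$ representation for every prime $p\nmid N$.
\item If \textup{(A)} and \textup{(B)} hold, then the points of $X_H(\Q)$ at which $H$ occurs have a density, and it is a positive rational number.
\end{enumerate}
\end{theorem}

For example, $X_{ns}^+(11)$ has rank one, so $11$ is the only non-surjective prime at almost all of its rational points.

The \textsf{geometric level} of $H$ is the level of $\Gamma_H$ in $\SL_2$. Maps between modular curves are always those induced by inclusions of groups.

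\begin{theorem}\label{T:towers}
\leavevmode
\begin{enumerate}
\item If $X_K\to X_H$ is unramified, then $K$ and $H$ have the same geometric level. Hence there is no infinite unramified tower of modular curves.
\item If that level is $2^n$ with $n\ge2$, then $X_K\to X_H$ has degree less than $2^{n+25}$.
\item For each $n\ge3$ there is a tower of $n-2$ unramified double covers of modular curves over $\Q$, of level $2^n$, in which every twist needed for \'etale descent is modular.
\end{enumerate}
\end{theorem}

\begin{remark}[What is not proved]
These results fall short of the central problem in Program B, Serre's uniformity question. We do not determine the rational points on any curve of genus at least two. In rank at least two, our proof gives a positive lower density in Theorem \ref{T:density}(2), but not the exact density. None of the proofs assumes a conjecture.
\end{remark}

\begin{remark}[Related work]
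The necessity of (A) for the adelic image goes back to Serre \cite{Se72}. Zywina \cite{Zy15} uses it to study the adelic indices arising from modular curves with infinitely many rational points, and his paper is the closest to Theorem \ref{T:main}. The genus zero case, the reduction to finite level, and the use of a multiplicative prime to control large $p$ are familiar from the work of Serre and Zywina, and we claim no novelty for them.

Groups of composite level that never occur were found by Daniels and Gonz\'alez-Jim\'enez \cite{DGJ} and by Chiloyan \cite{Ch}. For a conditional description of the rational points on all modular curves, see \cite{DHNS}.

Theorem \ref{T:towers}(1) is a short consequence of a theorem of Wohlfahrt \cite{Wo}. For $X_0(p)$, the cover attached to $\Gamma_H^\flat$ is the classical Shimura cover.
\end{remark}

The proof of Theorem \ref{T:main} has four steps.
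\begin{enumerate}
\item (Section \ref{S:groups}.) The group $\Gamma_H^\flat$ is open and defines the largest unramified modular cover of $X_H$.
\item (Section \ref{S:descent}.) Inertia at primes outside $\Sigma$ lands in $\Gamma_H^\flat$, which makes (A) necessary.
\item (Section \ref{S:finite}.) Under (A) and (B), the unramified modular covers together miss a coset of finite index in the Mordell--Weil group.
\item (Section \ref{S:large}.) Siegel's theorem gives a smaller coset on which all large primes are surjective.
\end{enumerate}

\section{The modular curves $X_H$}

We use the coarse curves of \cite[\S2]{RZB}. For admissible $H$, the curve $X_H=X_{\pm H}$ is smooth, projective and geometrically connected over $\Q$. Its complex points are the quotient of the extended upper half plane by $\Gamma_H\cap\SL_2(\Z)$.

Let $P\in X_H(\Q)$ with $j(P)\ne0,1728,\infty$. We discard the finitely many other points without comment. Then $P$ is represented by a curve $E_P/\Q$, with a basis of its Tate module, such that
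\[
G_P:=\rho_{E_P}(G_\Q)\subseteq H.
\]
If $-I\notin H$, this is arranged by twisting by the character $G_\Q\to\pm H/H$, as in \cite[Lemma 5.1]{RZB}.

Let $K\subseteq\pm H$ be admissible with $-I\in K$. The fiber of $X_K\to X_H$ over $P$ is the set of cosets of $K$, with Galois acting through $\rho_{E_P}$. Therefore
\begin{equation}\label{E:lift}
P\text{ lifts to }X_K(\Q)\iff G_P\text{ lies in a $\pm H$-conjugate of }K.
\end{equation}

We need two standard facts about large primes.

\begin{lemma}\label{L:tate}
Let $E/\Q$ satisfy $v_q(j(E))=-e<0$ for a prime $q$. Then the mod $p$ representation of $E$ is surjective for every prime $p>163$ with $p\nmid qe$.
\end{lemma}

\begin{proof}
By the theory of the Tate curve, the image contains an element of order $p$ \cite[V.6.1]{Si94}. So it lies in a Borel subgroup or contains $\SL_2(\F_p)$ \cite[Proposition 15]{Se72}. No elliptic curve over $\Q$ has a rational isogeny of prime degree greater than $163$ \cite{Ma78}, and the determinant is surjective.
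\end{proof}

\begin{lemma}\label{L:serre}
Let $H\subseteq\GL_2(\Zhat)$ be open of level $N$, and let $\Sigma_0$ be a finite set of primes containing those that divide $30N$. Write a subscript $0$ for projection to $\GL_2(\Z_{\Sigma_0})$. Let $G\subseteq H$ be closed, with $\pm G_0=\pm H_0$, and suppose that $G$ surjects onto $\GL_2(\F_p)$ for all $p\notin\Sigma_0$. Then $[G,G]=[H,H]$.
\end{lemma}

\begin{proof}
We follow \cite[IV.3.4]{Se68}. Let $p\notin\Sigma_0$. Since $p\ge7$, the simple group $\PSL_2(\F_p)$ is not a subquotient of $\prod_{\ell\ne p}\GL_2(\Z_\ell)$. It is a subquotient of $G$, hence of $G\cap\SL_2(\Z_p)$. So this intersection surjects onto $\PSL_2(\F_p)$, and therefore equals $\SL_2(\Z_p)$.

It follows that $[G,G]$ contains the perfect group $\prod_{p\notin\Sigma_0}\SL_2(\Z_p)$. It also surjects onto $[G_0,G_0]=[H_0,H_0]$. This proves the lemma.
\end{proof}

\section{Subgroups generated by elliptic and parabolic elements}\label{S:groups}

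Fix an open $H$ of geometric level $N$. Write $\Gamma=\Gamma_H$ and $\Gamma^\flat=\Gamma_H^\flat$, and let $S(M)$ be the kernel of reduction modulo $M$ on $\SL_2(\Z_\Sigma)$.

The elements of $\SL_2(\Z)$ with $|\operatorname{tr}\gamma|\le2$ are exactly those that fix a point of the extended upper half plane. So, for open $K$ with $-I\in K\subseteq\pm H$,
\begin{equation}\label{E:unram}
X_K\to X_H\text{ is unramified}\iff\Gamma^\flat\subseteq K.
\end{equation}

\begin{lemma}\label{L:open}
We have $S(N)\subseteq\Gamma^\flat$.
\end{lemma}

\begin{proof}
Wohlfahrt's theorem \cite{Wo} says the following: a congruence subgroup of $\SL_2(\Z)$ that contains $-I$ and all conjugates of $\mat1N01$ contains the principal congruence subgroup of level $N$. Those matrices lie in $\Gamma^\flat$. Applying the theorem to $\Gamma^\flat S(M)\cap\SL_2(\Z)$ and taking closures gives $S(N)\subseteq\Gamma^\flat S(M)$ for every $M$. Since $\Gamma^\flat$ is closed, it is the intersection of these groups.
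\end{proof}

\begin{lemma}\label{L:local}
Let $g\in\Gamma$. If $g$ is $\GL_2(\Z_\Sigma)$-conjugate to some $\pm\mat1x01$, or if $\operatorname{tr}g\in\{0,1,-1\}$, then $g\in\Gamma^\flat$. Consequently $\Gamma^\flat$ is normal in $\pm H$.
\end{lemma}

\begin{proof}
We first write $g=ug_0u^{-1}$, where $u\in\SL_2(\Z_\Sigma)$ and $g_0$ is either $\pm\mat1y01$ or an element of finite order in $\SL_2(\Z)$. In the first case it suffices to adjust the conjugating matrix by a diagonal matrix.

In the second case, $\mathcal O=\Z[X]/(X^2-(\operatorname{tr}g)X+1)$ is the maximal order of $\Q(i)$ or $\Q(\sqrt{-3})$. Thus $g$ makes $\Z_\Sigma^2$ a free $\mathcal O\otimes\Z_\Sigma$-module of rank one. So $g=ug_0u^{-1}$, with $g_0$ the companion matrix and $u\in\GL_2(\Z_\Sigma)$.

We may multiply $\det u$ by the norm of any unit of $\mathcal O\otimes\Z_\Sigma$. We may also multiply it by $-1$, if we conjugate $g_0$ by $\mat100{-1}$. The norm is surjective on units at unramified primes. At the unique ramified prime its image has index two and does not contain $-1$. So we can arrange that $\det u=1$.

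Now approximate $u$ modulo $N$ by an element of $\SL_2(\Z)$, and $y$ by an integer. We obtain $\gamma\in\SL_2(\Z)$ with $|\operatorname{tr}\gamma|\le2$ and $\gamma\in gS(N)\subseteq\Gamma$. Then $\gamma\in\Gamma^\flat$, and $g\in\Gamma^\flat$ by Lemma \ref{L:open}.

Finally, the elements described in the lemma include the defining generators of $\Gamma^\flat$, and they are permuted by conjugation by $\pm H$.
\end{proof}

We write $\Pi=\Gamma/\Gamma^\flat$. By \eqref{E:unram} and Lemma \ref{L:open}, this finite group is the Galois group of the largest connected unramified modular cover of $X_H$ over $\overline\Q$.

\section{\'Etale descent via modular twists}\label{S:descent}

\begin{lemma}\label{L:inertia}
Suppose that $\rho_E(G_\Q)\subseteq\pm H$. Then the induced homomorphism $G_\Q\to\pm H/\Gamma^\flat$ is unramified at every prime $q\notin\Sigma$.
\end{lemma}

\begin{proof}
Let $g$ be the image in $\pm H$ of an element of inertia at $q$. Then $\det g=1$, so $g\in\Gamma$.

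If $E$ has potentially multiplicative reduction at $q$, then $g$ is conjugate to some $\pm\mat1x01$. If $E$ has potentially good reduction, then $g$ has finite order, and its trace on $T_\ell E$ is an integer independent of $\ell\ne q$ \cite[Theorem 2]{ST}. So $g=\pm I$ or $\operatorname{tr}g\in\{0,\pm1\}$. In each case Lemma \ref{L:local} applies.
\end{proof}

\begin{proof}[Proof that (1) implies (3) in Theorem \ref{T:main}]
Suppose that $\rho_E(G_\Q)=H$. Let $B=\pm H/\Gamma^\flat[H,H]$ if $\Sigma$ is finite, and let $B=H/[H,H]$ otherwise. The group $B$ is abelian. The map $G_\Q\to B$ is surjective, and by Lemma \ref{L:inertia} it is unramified at the primes outside $\Sigma$.

By the Kronecker--Weber theorem, this map factors through the cyclotomic character $\det\rho_E\colon G_\Q\to\Z_\Sigma^\times$. So the elements of determinant one are trivial in $B$, which is (A).

Since $H$ is open, $E$ has no CM. By \eqref{E:lift}, the corresponding point of $X_H$ does not lift to $X_K(\Q)$ for any $K$ as in (B). So (B) holds.
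\end{proof}

The twists in the next lemma appear in \cite[\S10]{RZB} for twenty particular curves. They exist in general.

\begin{lemma}\label{L:twists}
Let $K\subset H\subseteq\GL_2(\Z_2)$ be admissible and contain $-I$. Suppose that $X_K\to X_H$ is an unramified double cover. For $d\in\{\pm1,\pm2\}$, its twist by $d$ is $X_{K_d}$, for an admissible subgroup $K_d\ni-I$ of index two in $H$. If $E/\Q$ has image in $H$, then it has image in some $K_d$.
\end{lemma}

\begin{proof}
Let $\psi\colon H\to\{\pm1\}$ have kernel $K$, and let $\chi_d$ be the character of $\Z_2^\times$ attached to $\Q(\sqrt d)$. Put $K_d=\ker(\psi\cdot(\chi_d\circ\det))$. Then $\Gamma_{K_d}=\Gamma_K\ne\Gamma_H$, so $K_d$ has index two and is admissible.

Write $\Q(X_K)=\Q(X_H)(f)$, where $H$ acts on $f$ through $\psi$. Then $K_d$ fixes $\sqrt d\,f$, so $X_{K_d}$ is the twist by $d$.

By \eqref{E:unram} and Lemma \ref{L:inertia}, the character $\psi\circ\rho_E$ is unramified at odd primes. Hence it equals $\chi_d\circ\det\rho_E$ for some $d$.
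\end{proof}

\section{Unramified towers}

Part (1) of Theorem \ref{T:towers} follows from \eqref{E:unram} and Lemma \ref{L:open}: the groups $\Gamma_K$ in an unramified tower all lie between $S(N)$ and $\Gamma_H$. This bounds the degree by $N^3$. To get a bound linear in $N=2^n$, we show that a large group must contain a unipotent element of large order.

\begin{lemma}\label{L:lie}
Let $\Lambda\subseteq\mathfrak{sl}_2(\Z_2)$ be an open Lie subring with elementary divisors $2^a,2^b,2^c$, where $a\le b\le c$. Then $2^{a+b+2}\nu\in\Lambda$ for some nilpotent $\nu\in\mathfrak{sl}_2(\Z_2)$ that is nonzero modulo $2$.
\end{lemma}

\begin{proof}
Choose a basis $x,y,z$ of $\mathfrak{sl}_2(\Z_2)$ with $\Lambda=\langle2^ax,2^by,2^cz\rangle$, and let $\phi$ be the $z$-coordinate. Let $A,B,C$ be the values of $\phi$ on the standard basis $e,h,f$. Up to a unit,
\[
x\wedge y=A\,h\wedge f+B\,f\wedge e+C\,e\wedge h.
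\]
So $[x,y]$ is a unit times $2Af+Bh+2Ce$, and $\phi([x,y])$ is a unit times $\delta=B^2+4AC$. Since $\Lambda$ is closed under brackets,
\[
a+b+v_2(\delta)\ge c.
\]

For $s,t\in\Z_2$ not both even, $\nu=s^2e+st\,h-t^2f$ is nilpotent and nonzero modulo $2$, and $\phi(\nu)=As^2+Bst-Ct^2$. We claim that $s,t$ can be chosen with $v_2(\phi(\nu))\ge v_2(\delta)-2$.

If $B$ is odd, then $v_2(\delta)=0$ and any choice works. If $B$ is even, then $A$ or $C$ is a unit. Take $(s,t)=(-B/2A,1)$ or $(1,B/2C)$ accordingly, so that $\phi(\nu)$ is $-\delta/4A$ or $\delta/4C$.

With this choice, the $z$-coordinate of $2^{a+b+2}\nu$ is divisible by $2^c$, and the other two coordinates are divisible by $2^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:towers}(2)]
By Lemma \ref{L:open} we may work in $\SL_2(\Z_2)$, and we must bound $|\Pi|$. We use the following results from \cite[Theorems 3.8, 3.10, 4.5 and 4.30]{DDMS}.
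\begin{itemize}
\item Every closed subgroup of a powerful pro-$2$ group on three generators is generated by three elements.
\item A pro-$2$ group whose closed subgroups are all generated by three elements has a powerful characteristic subgroup of index at most $2^9$.
\item A finitely generated, torsion-free, powerful pro-$2$ group is a Lie algebra over $\Z_2$ under the operations $\lim(g^{2^k}h^{2^k})^{2^{-k}}$ and $\lim[g^{2^k},h^{2^k}]^{4^{-k}}$.
\end{itemize}

The group $S(4)$ is torsion-free and powerful on three generators. So $\Gamma\cap S(4)$ has a powerful normal subgroup $U$ of index dividing $2^9$. The logarithm is an isometry from $S(4)$ to $4\,\mathfrak{sl}_2(\Z_2)$, and it carries the two limits above to the sum and the bracket. Hence $\Lambda=\log U$ is an open Lie subring.

Let $a,b,c$ and $\nu$ be as in Lemma \ref{L:lie}. The group $U$ contains the $2^9$-th powers of the elements of $S(2^n)$, so $c\le n+9$. Also $S(2^c)\subseteq U\subseteq\Gamma$, so $c\ge n$ and $S(2^c)\subseteq\Gamma^\flat$.

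The quotient $U/S(2^c)$ has order $2^{2c-a-b}$. The unipotent element $I+2^{a+b+2}\nu\in U$ has order at least $2^{c-a-b-2}$ in this quotient, and it lies in $\Gamma^\flat$ by Lemma \ref{L:local}. Therefore $[U:U\cap\Gamma^\flat]\le2^{c+2}$. Since $\SL_2(\Z/4\Z)/\{\pm I\}$ has order $24$,
\[
|\Pi|\le24\cdot2^9\cdot2^{n+11}<2^{n+25}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:towers}(3)]
For $2\le k\le n$, let $H_k\subset\GL_2(\Z_2)$ consist of the matrices that are diagonal modulo $2^n$ and have upper left entry $\pm1$ modulo $2^k$. These groups are admissible, contain $-I$, and satisfy $[H_k:H_{k+1}]=2$.

Every element of $\Gamma_{H_2}$ is $\pm I$ modulo $4$, so none is elliptic. A parabolic element has the form $\pm(I+r\nu)$, with $\nu=\mat{st}{s^2}{-t^2}{-st}$ and $s,t$ coprime. If it is diagonal modulo $2^n$, then $2^n\mid r$.

Thus $\Gamma_{H_2}^\flat=\pm S(2^n)\subset H_n$, and the tower $X_{H_n}\to\cdots\to X_{H_2}$ is unramified. Lemma \ref{L:twists} applies at each step.
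\end{proof}

\begin{remark}
The candidate tower in \cite[\S6]{RZB} begins with a curve of genus $2$ and geometric level $16$. Every curve in an unramified tower over it is a quotient of $X(16)$, which has genus $81$. So the tower has at most six double covers, and it cannot reach geometric level $32$.
\end{remark}

\section{Analysis of Rational Points - finite level}\label{S:finite}

Let $H$ be admissible with $X_H(\Q)$ infinite. By Faltings' theorem, $X_H$ is $\mathbb P^1$ or an elliptic curve of positive rank.

Let $\mathcal U$ be a set of representatives for the conjugacy classes of maximal open subgroups of $\pm H$ that are admissible and contain $\Gamma^\flat$. Let $\mathcal C\subseteq X_H(\Q)$ be the set of points that lift to $X_K(\Q)$ for no $K\in\mathcal U$. In genus zero $\Pi$ is trivial, so $\mathcal U$ is empty and $\mathcal C=X_H(\Q)$.

Suppose now that $X_H$ is an elliptic curve $A$. Then $\Pi$ is a quotient of the geometric fundamental group $\varprojlim A[m]$, so it is abelian. Conjugation makes it a module for $\pm H/\Gamma\cong\Z_\Sigma^\times$, and hence for $G_\Q$. The quotient map is $G_\Q$-equivariant, because $\pm H/\Gamma^\flat$ is a quotient of the arithmetic fundamental group of $A$.

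\begin{lemma}\label{L:maximal}
Suppose that $X_H$ has genus one and that \textup{(A)} holds. For $K\in\mathcal U$, the quotient $M_K=\Gamma/\Gamma_K$ of $\Pi$ is a simple $\Z_\Sigma^\times$-module with nontrivial action. The map $K\mapsto\Gamma_K$ is injective on $\mathcal U$. In particular, $\mathcal U$ is finite.
\end{lemma}

\begin{proof}
The group $\Gamma_K$ is normalized by $K$, and also by $\Gamma$ since $\Pi$ is abelian. So it is normal in $K\Gamma=\pm H$, and
\[
\pm H/\Gamma_K=M_K\rtimes(K/\Gamma_K),\qquad K/\Gamma_K\cong\Z_\Sigma^\times.
\]
Since $K$ is maximal, $M_K$ is simple. If the action were trivial, then $\pm H/\Gamma_K$ would be abelian. This would give $\Gamma^\flat[H,H]\subseteq\Gamma_K\ne\Gamma$, contrary to either form of (A).

Choose $u\in\Z_\Sigma^\times$ acting nontrivially. Then $u-1$ is invertible on $M_K$ by Schur's lemma. Since $\Z_\Sigma^\times$ is abelian, every cocycle $\xi$ satisfies $(u-1)\xi(v)=(v-1)\xi(u)$. Hence $H^1(\Z_\Sigma^\times,M_K)=0$. So all closed complements to $M_K$ are conjugate, and $\Gamma_K$ determines $K$ up to conjugacy.
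\end{proof}

The next lemma passes from (B), which concerns one cover at a time, to all the covers together.

\begin{lemma}\label{L:coset}
Suppose that $X_H=A$ has genus one and that \textup{(A)} and \textup{(B)} hold. Then $\mathcal C$ is a nonempty union of cosets of a subgroup of finite index in $A(\Q)$.
\end{lemma}

\begin{proof}
For a prime $\ell$, let $\mathcal U_\ell$ be the set of $K\in\mathcal U$ with $\ell M_K=0$. The module $\Pi/\ell\Pi$ is a quotient of $A[\ell]$. By Lemma \ref{L:maximal}, the set $\mathcal U_\ell$ injects into the set of its maximal submodules.

If $\ell=2$, a simple quotient with nontrivial action has dimension two. So $|\mathcal U_2|\le1$.

If $\ell$ is odd and $|\mathcal U_\ell|\ge3$, then $A[\ell]$ has three stable lines, so $G_\Q$ acts on it by scalars. But complex conjugation has eigenvalues $1$ and $-1$. So $|\mathcal U_\ell|\le2$. In both cases $|\mathcal U_\ell|<\ell$.

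Let $K\in\mathcal U_\ell$ with $X_K(\Q)$ nonempty. Up to translation, $X_K\to A$ is an isogeny whose kernel is killed by $\ell$. The image of $X_K(\Q)$ is therefore a coset of a subgroup containing $\ell A(\Q)$. By (B), this subgroup has index at least $\ell$.

Fewer than $\ell$ such cosets cannot cover $A(\Q)$, so some class in $A(\Q)/\ell A(\Q)$ avoids them all. Only finitely many $\ell$ are involved, and the Chinese remainder theorem completes the proof.
\end{proof}

\begin{lemma}\label{L:finitelevel}
Let $\Sigma_0\subseteq\Sigma$ be finite. For all $P\in\mathcal C$ outside a thin set (in genus zero) or a finite set (in genus one), the groups $\pm G_P$ and $\pm H$ have the same image in $\GL_2(\Z_{\Sigma_0})$.
\end{lemma}

\begin{proof}
An open subgroup of $\GL_2(\Z_{\Sigma_0})$ has finitely many maximal open subgroups \cite[\S10.6]{Se97}. So if the two images differ, then $\pm G_P$ lies in one of finitely many maximal open subgroups $K\subset\pm H$. This $K$ is admissible, and $P$ lifts to $X_K(\Q)$.

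In genus zero, such points form a thin set. In genus one, $K$ cannot contain $\Gamma^\flat$, because $P\in\mathcal C$. So $X_K\to X_H$ is ramified, $X_K$ has genus at least two, and $X_K(\Q)$ is finite by Faltings' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for finite $\Sigma$]
It remains to show that (3) implies (2). By Lemmas \ref{L:coset} and \ref{L:finitelevel}, together with Hilbert's irreducibility theorem in genus zero, infinitely many $P$ satisfy $\pm G_P=\pm H$.

If $-I\notin H$, this forces $G_P=H$. If $-I\in H$, twist $E_P$ by an odd prime $r\notin\Sigma$ of good reduction. Inertia at $r$ then contributes $-I$ to the image, which therefore equals $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:2adic}]
The first assertion follows from Lemma \ref{L:twists}.

For the second, recall that $\GL_2(\Z_2)$ is an extension of $S_3$ by a pro-$2$ group. Its elements of order $3$ have determinant $1$ and trace $-1$. By Lemma \ref{L:local}, the quotient $\pm H/\Gamma^\flat$ is thus a pro-$2$ group, and every $K\in\mathcal U$ has index two. The hypothesis now says that $\mathcal U$ is empty. Apply Lemma \ref{L:finitelevel}, and twist as above.
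\end{proof}

\section{Analysis of Rational Points - large primes}\label{S:large}

Now let $\Sigma$ be the set of all primes. The exceptional set in Lemma \ref{L:finitelevel} grows with $\Sigma_0$, so we need a bound on the non-surjective primes that does not depend on $P$.

\begin{proof}[Proof of Theorem \ref{T:main} in the adelic case]
Assume (3). The set $\mathcal C$ contains a non-cuspidal point $P_0$ with $v_q(j(P_0))=-e<0$ for some prime $q$. This is clear in genus zero. In genus one, $\mathcal C$ is infinite by Lemma \ref{L:coset}. By Siegel's theorem \cite[\S7]{Se97}, a nonconstant function on an elliptic curve takes $S$-integral values at only finitely many rational points, for any finite set of primes $S$. So $P_0$ exists in this case too.

Let $\mathcal C'$ be the set of $P\in\mathcal C$ with $v_q(j(P))=-e$. This is an open condition in the $q$-adic topology. In genus zero, $\mathcal C'$ has positive density with respect to height, so it is not thin \cite[\S9.7]{Se97}. In genus one, $A(\Q_q)$ is profinite, so $\mathcal C'$ contains a coset of a subgroup of finite index in $A(\Q)$.

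Let $\Sigma_0$ consist of the primes that are at most $163$, or divide $qe$, or divide the level of $H$. Infinitely many $P\in\mathcal C'$ satisfy the conclusion of Lemma \ref{L:finitelevel}. For these, Lemmas \ref{L:tate} and \ref{L:serre} give
\[
G_P\supseteq[H,H]=H\cap\SL_2(\Zhat).
\]
Since $\det G_P=\Zhat^\times$, we conclude that $G_P=H$.
\end{proof}

For Theorem \ref{T:density} we show that finitely many conditions of this kind cover almost all points.

\begin{lemma}\label{L:sieve}
Suppose that $X_H=A$ is an elliptic curve of rank one, and let $\epsilon>0$. There are a finite set of primes $\mathcal Q$ and an integer $e_0$ with the following property. For all $P\in A(\Q)$ outside a set of upper density at most $2\epsilon$, some $q\in\mathcal Q$ satisfies $-e_0\le v_q(j(P))<0$.
\end{lemma}

\begin{proof}
Fix a cusp $c\in A(\overline\Q)$ and a point $R\in A(\Q)$ of infinite order. Differences of cusps are torsion by the Manin--Drinfeld theorem \cite{Dr}, so a nonzero multiple of $c$ is rational. Hence $(A(\Q)+\Z c)/\Z R$ is finite. Let $m\geq1$ annihilate it, and define $n(P)\in\Z$ by
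\[
m(P-c)=n(P)R.
\]
On each coset of $\Z R$ in $A(\Q)$, the function $n$ runs bijectively through a residue class modulo $m$.

Suppose that $k\equiv1\pmod m$ divides $n=n(P)\neq0$, and put
\[
P_1=P-\frac nk\cdot\frac{k-1}m\,R\in A(\Q).
\]
Then $n(P_1)=n/k$, and
\begin{equation}\label{E:divide}
k(P_1-c)=(P-c)+\frac{k-1}m\bigl(m(P-c)-nR\bigr)=P-c.
\end{equation}

Choose a finite set of primes $S$ such that $A$ has a smooth model over $\Z[1/S]$ to which the morphism $j$ extends. Apply Siegel's theorem to a nonconstant function with poles only at the conjugates of $c$. We obtain $y$ such that every $P_1\in A(\Q)$ with $|n(P_1)|>y$ is congruent to $c$ modulo a prime of $\Q(c)$ lying over some prime $q(P_1)\notin S$. By \eqref{E:divide}, the same congruence then holds for $P$, so
\[
v_{q(P_1)}(j(P))<0.
\]

Write $n=n_0n'$, where $n_0>0$ is composed of primes dividing $m$ and $n'$ is prime to $m$. The reciprocals of the primes in each class of $(\Z/m\Z)^\times$ have divergent sum. So for large $z$, all integers $n$ outside a set of density at most $\epsilon/m$ have the following two properties:
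\begin{itemize}
\item $n_0\le z$;
\item $n$ has a prime factor in $(y,z]$ in every class of $(\Z/m\Z)^\times$.
\end{itemize}
For such $n$, choose one of these prime factors $r$ with $r\equiv n'\pmod m$, and take $k=n'/r$. Then $y<n(P_1)=n_0r\le z^2$, so only finitely many $P_1$ arise. Let $\mathcal Q$ be the set of the corresponding primes $q(P_1)$. Outside a set of upper density at most $\epsilon$, every $P$ has $v_q(j(P))<0$ for some $q\in\mathcal Q$.

Finally, fix $q\in\mathcal Q$ and an open subgroup $V\subseteq A(\Q_q)$. By compactness, if $e_0$ is large, then every point with $v_q(j)<-e_0$ lies in $c'+V$ for a $\Q_q$-rational cusp $c'$. The index of $A(\Q)\cap V$ in $A(\Q)$ tends to infinity as $V$ shrinks. So for large $e_0$ the rational points with $v_q(j)<-e_0$ have upper density at most $\epsilon/|\mathcal Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:density}]
Fix $p\nmid N$, and let $B\subsetneq\GL_2(\F_p)$ have surjective determinant. Then $\pm B$ is also proper: for odd $p$, a subgroup of index two in $\GL_2(\F_p)$ contains $-I$. So $\pm B$ does not contain $\SL_2(\F_p)$.

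The preimage $K$ of $\pm B$ in $\pm H$ is admissible. It does not contain $\Gamma^\flat$, since $\SL_2(\Z_p)\subseteq\Gamma^\flat$ by Lemma \ref{L:open}. Thus $X_K$ has genus at least two. It follows that, for each $p\nmid N$, only finitely many $P$ have non-surjective mod $p$ representation.

By Lemmas \ref{L:sieve} and \ref{L:tate}, the non-surjective primes are bounded independently of $P$ outside a set of upper density at most $2\epsilon$. Since $\epsilon$ is arbitrary, this proves (1).

For (2), let $\Sigma_0$ be the set of primes dividing $30N$. By (1) and Lemmas \ref{L:finitelevel} and \ref{L:serre}, we have $G_P=H$ for all $P\in\mathcal C$ outside a set of density zero. If $P\notin\mathcal C$, then $\pm G_P\ne\pm H$, so $H$ occurs for no twist of $E_P$. The required density is therefore that of $\mathcal C$, which is positive and rational by Lemma \ref{L:coset}.
\end{proof}

\section{Some curious examples}

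\begin{example}
The group $H_{155}$ of \cite[Example 6.1]{RZB} has an admissible subgroup of index two that defines an unramified cover. That subgroup contains $\Gamma^\flat[H,H]$ but not $\Gamma$, so (A) fails.

The proof that (A) is necessary did not use that $X_H(\Q)$ is infinite. For instance, let $H\subset\GL_2(\Z_p)$ be the preimage of a Borel subgroup. Then $[H,H]\subseteq\Gamma^\flat$, and $\Pi$ is the group of the Shimura cover. For $p=11,17,37$ it has order $5,4,3$. So $H$ is never the $p$-adic image for these primes, although $X_0(p)$ has non-cuspidal non-CM rational points.
\end{example}

\begin{example}\label{E:15}
We show that (B) can fail when (A) holds; compare \cite{DGJ,Ch}. Let $\Sigma=\{3,5\}$. Let $H$ have level $15$, and be the product of the normalizer of a non-split Cartan subgroup modulo $3$ and the full preimage of $S_4\subset\operatorname{PGL}_2(\F_5)$.

Modulo $15$ we have $\Gamma=Q_8\times\widetilde A_4$, where $\widetilde A_4$ is the binary tetrahedral group. The image of $[H,H]$ contains $1\times\widetilde A_4$. Every pair of elements of order $4$ is conjugate in $\SL_2(\Z/15\Z)$ to $\mat0{-1}10$, so $\Gamma^\flat$ surjects onto $Q_8$. Hence (A) holds.

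Let $K\subset H$ be the subgroup of index three obtained by replacing $S_4$ with a Sylow $2$-subgroup. Modulo $5$, this is the normalizer of a split Cartan subgroup. The group $\Gamma\cap\SL_2(\Z)$ has no element of order $3$, because $Q_8$ has none. Its elements of order $4$ and its parabolic elements map into the Klein four-group in $A_4$. So $\Gamma^\flat\subseteq K$. The $j$-invariant with CM by discriminant $-19$ gives a rational point of $X_K$. Thus $X_K\to X_H$ is a $3$-isogeny up to translation.

The two factors of $H$ have $j$-maps $s^3$ and $t^3(t^2+5t+40)$ \cite{Zy15b}. So $X_H$ is the curve
\[
A\colon y^2=x^3-\tfrac{135}4,
\]
which has conductor $225$ and rank one \cite{Cr}. It has a single rational subgroup of order three, so $X_K$ is $A'\colon y^2=x^3+\frac54$.

Let $\varphi\colon A'\to A$ be the isogeny. Neither curve has a rational point of order three, so
\[
[A(\Q):\varphi A'(\Q)]\cdot[A'(\Q):\widehat\varphi A(\Q)]=3.
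\]
The descent map $(x,y)\mapsto y+\sqrt5/2$, with values in $\Q(\sqrt5)^\times$ modulo cubes, is trivial on $\widehat\varphi A(\Q)$. It sends $(-1,\frac12)\in A'(\Q)$ to the fundamental unit, which is not a cube. So the second index is $3$ and the first is $1$. Hence $X_K(\Q)\to X_H(\Q)$ is surjective, and $H$ never occurs.
\end{example}

\end{document}
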